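\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\def\NN{{\mathbb N}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\QF}{QF}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\let\epsilon\varepsilon

\begin{document}
\title[Essential finite generation in arbitrary extensions]{Essential finite generation of valuation rings in arbitrary field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L/K$ be any field extension, and let $\omega$ be a valuation of $L$ whose restriction $\nu$ to $K$ is nontrivial. We prove that $V_\omega$ is essentially finitely generated over $V_\nu$ if and only if $L/K$ is finitely generated, the residue field extension has the same transcendence degree, there is no defect, and the initial index equals the ramification index. We also determine the least number of generators. For finite extensions the criterion is Knaf's conjecture, proved by Cutkosky for function fields of characteristic zero and by Datta in general. With no condition on the initial index, we show that an extension is defectless exactly when $V_\omega$ is essentially generated by monomials in finitely many elements. It follows that defectless extensions have a weak local monomialization whenever $\nu$ admits embedded local uniformization. In particular they have one over quasi-excellent local domains of dimension three, in every characteristic.
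\end{abstract}

\maketitle

\section{Introduction}\label{SecInt}

Let $K\subset L$ be fields, $\omega$ a valuation of $L$ and $\nu$ its restriction to $K$. We write $V_\nu$, $m_\nu$, $k_\nu$ and $\Gamma_\nu$ for the valuation ring, maximal ideal, residue field and value group of $\nu$, and similarly for $\omega$. The ramification, inertia and initial indices are
$$
e(\omega|\nu)=[\Gamma_\omega:\Gamma_\nu],\qquad f(\omega|\nu)=[k_\omega:k_\nu],
$$
$$
\epsilon(\omega|\nu)=|\{g\in\Gamma_\omega\mid 0\le g<(\Gamma_\nu)_{>0}\}|.
$$
If $L/K$ is finite, with henselizations $K^h\subset L^h$, then the defect is the positive integer
$$
d(\omega|\nu)=\frac{[L^h:K^h]}{e(\omega|\nu)f(\omega|\nu)}.
$$
It equals $1$ when $k_\nu$ has characteristic zero. These numbers govern the finiteness of the integral closure.

\begin{Theorem}[{\cite[Theorem 18.6]{End}}]\label{ThmEnd}
Let $L/K$ be finite. The integral closure of $V_\nu$ in $L$ is a finite $V_\nu$-module if and only if every extension $\omega'$ of $\nu$ to $L$ satisfies $d(\omega'|\nu)=1$ and $\epsilon(\omega'|\nu)=e(\omega'|\nu)$.
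\end{Theorem}

For a subring $B$ of $V_\omega$, let $B_\omega$ be its localization at $m_\omega\cap B$. The ring $V_\omega$ is {\it essentially finitely generated} over $V_\nu$ if $V_\omega=V_\nu[z_1,\ldots,z_m]_\omega$ for some $z_i\in V_\omega$. Knaf conjectured the following local version of Theorem \ref{ThmEnd}.

\begin{Theorem}[Knaf, Datta]\label{ThmKD}
Let $L/K$ be finite. Then $V_\omega$ is essentially finitely generated over $V_\nu$ if and only if $d(\omega|\nu)=1$ and $\epsilon(\omega|\nu)=e(\omega|\nu)$.
\end{Theorem}

The necessity of the two conditions is due to Knaf \cite[Theorem 4.1]{CN}. Their sufficiency was proved for inertial extensions by Kuhlmann and Novacoski \cite{KNo}, and in dimension two and for Abhyankar valuations by Cutkosky and Novacoski \cite{CN}, \cite{Abh}. Cutkosky \cite[Theorem 1.3]{Cut} proved it for algebraic function fields of characteristic zero, and Datta \cite{D} proved it for all finite extensions. Datta's theorem does not bound the number of generators. One generator is known to suffice for inertial extensions \cite[Theorem 1.3]{KNo}, and $e(\omega|\nu)$ generators for pure extensions \cite[Proposition 1.3]{Nov}.

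We remove the hypothesis that $L/K$ is finite, and we find the exact number of generators. To state the result we need the defect of a transcendental extension. Suppose that $L/K$ is finitely generated, and put
$$
\tau=\trdeg_{k_\nu}k_\omega,\qquad \rho=\dim_\QQ(\Gamma_\omega/\Gamma_\nu)\otimes\QQ .
$$
A {\it standard set} $T$ consists of $\tau$ elements of $V_\omega$ whose residues are algebraically independent over $k_\nu$, and $\rho$ elements of $L^\times$ whose values are rationally independent modulo $\Gamma_\nu$. Let $\nu_T$ be the restriction of $\omega$ to $K(T)$. We always have $\tau+\rho\le\trdeg_KL$. When equality holds, $L/K(T)$ is finite, and one defines $d(\omega|\nu)=d(\omega|\nu_T)$. This number does not depend on $T$, by Ohm \cite{Ohm} if $\rho=0$ and by Kuhlmann and Naseem \cite[Theorem 1.5]{KNa} in general. We call $\omega$ {\it defectless over $\nu$} if
$$
L/K\text{ is finitely generated},\qquad \tau+\rho=\trdeg_KL\qquad\text{and}\qquad d(\omega|\nu)=1.
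$$
We call $\omega$ a {\it Gauss extension} of $\nu$ if $L=K(t_1,\ldots,t_n)$, where $n\ge0$ and the $t_i\in V_\omega$ have algebraically independent residues over $k_\nu$.

\begin{Theorem}\label{TheoremA}
Let $L/K$ be any field extension, and let $\omega$ be a valuation of $L$ whose restriction $\nu$ to $K$ is nontrivial.
\begin{enumerate}
\item[1)] $V_\omega$ is essentially finitely generated over $V_\nu$ if and only if $L/K$ is finitely generated and
$$
\trdeg_{k_\nu}k_\omega=\trdeg_KL,\qquad d(\omega|\nu)=1,\qquad \epsilon(\omega|\nu)=e(\omega|\nu).
$$
\item[2)] Suppose that these conditions hold. Let $n=\trdeg_KL$ and
$$
\delta=\dim_{k_\omega}\Omega_{V_\omega/V_\nu}\otimes_{V_\omega}k_\omega .
$$
The least $m$ such that $V_\omega=V_\nu[z_1,\ldots,z_m]_\omega$ for some $z_i$ is $n$ if $\omega$ is a Gauss extension of $\nu$, and is $\max\{n+1,\delta\}$ otherwise.
\item[3)] In the situation of 2), the difference $\delta-\dim_{k_\omega}\Omega_{k_\omega/k_\nu}$ is $0$ or $1$, and it is $0$ if $e(\omega|\nu)=1$. In particular, $n+1$ generators suffice if $k_\omega/k_\nu$ is separable.
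\end{enumerate}
\end{Theorem}

Thus in the setting of \cite{Cut}, the equality $\epsilon(\omega|\nu)=e(\omega|\nu)$ forces $V_\omega=V_\nu[z]_\omega$ for a single element $z$. The excluded case of trivial $\nu$ is classical. An essentially finitely generated $V_\omega$ is then Noetherian, and the rings which occur are the finitely generated extensions of $K$ and the rings of their prime divisors \cite[Chapter VI, \S14]{ZS2}.

We can also remove the condition on the initial index, and say what the absence of defect means by itself. A {\it monomial group} is a group $K^\times\subset G\subset L^\times$ such that $G/K^\times$ is finitely generated. Its elements are the Laurent monomials, with coefficients in $K^\times$, in finitely many elements of $L$.

\begin{Theorem}\label{TheoremB}
Let $L/K$ be any field extension and $\omega$ any valuation of $L$, with restriction $\nu$ to $K$. Then $\omega$ is defectless over $\nu$ if and only if $V_\omega=V_\nu[G\cap V_\omega]_\omega$ for some monomial group $G$.
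\end{Theorem}

For finite extensions of henselian fields, the ``only if'' part is the classical existence of a valuation basis. A characterization of defectless extensions of dimension two by a different finiteness property, involving associated graded rings, is given in \cite{Role}.

The proof in \cite{Cut} derives finite generation from local monomialization. Theorem \ref{TheoremB} lets us argue in the opposite direction, in any characteristic. Fix a Noetherian local domain $A$ with quotient field $K$ which is dominated by $\nu$. An {\it algebraic local ring} of $K$ (or of $L$) will be a local domain with quotient field $K$ (or $L$) which is essentially of finite type over $A$ and is dominated by $\omega$. We say that $\nu$ {\it admits embedded local uniformization} if for every finite set $Y\subset V_\nu\setminus\{0\}$ there is a regular algebraic local ring of $K$, with a regular system of parameters, in which every element of $Y$ is a unit times a monomial in the parameters.

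\begin{Theorem}\label{TheoremC}
Suppose that $\nu$ admits embedded local uniformization and that $\omega$ is defectless over $\nu$. Let $R^*$ and $S^*$ be algebraic local rings of $K$ and $L$, and let $Z\subset V_\omega\setminus\{0\}$ be finite. Then there are regular algebraic local rings $R\supset R^*$ of $K$ and $S\supset S^*$ of $L$, with $R\subset S$, which have regular systems of parameters
$$
x_1,\ldots,x_q\qquad\text{and}\qquad y_1,\ldots,y_{r+\rho},x_{r+1},\ldots,x_q
$$
respectively, such that the following hold.
\begin{enumerate}
\item[1)] $x_i=\gamma_i\prod_jy_j^{c_{ij}}$ for $1\le i\le r$, where the $\gamma_i$ are units of $S$ and $c_{ij}\in\NN$.
\item[2)] $C=(c_{ij})$ has rank $r$, and $\ZZ^{r+\rho}/C^t\ZZ^r\cong\Gamma_\omega/\Gamma_\nu$.
\item[3)] Every element of $Z$ is a unit of $S$ times a monomial in the $y_j$.
\item[4)] If $L/K$ is finite, then $|\det C|=e(\omega|\nu)$ and $[S/m_S:R/m_R]=f(\omega|\nu)$.
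\end{enumerate}
In particular, $\omega$ admits embedded local uniformization.
\end{Theorem}

\begin{Corollary}\label{CorD}
If $A$ is quasi-excellent of dimension at most three, of any characteristic, then the conclusions of Theorem \ref{TheoremC} hold whenever $\omega$ is defectless over $\nu$.
\end{Corollary}

In the terminology of \cite{C2}, $R\to S$ is a weak local monomialization. Its existence is asked about in \cite[Question 1.3]{C2}, and \cite[Theorem 1.4]{C2} shows that it can fail when there is defect. Local monomialization is known for function fields of characteristic zero \cite{Ast}, \cite{Tr}, and for defectless extensions of dimension two \cite{CP}, \cite{Ramif}. Those results also factor $R^*\to R$ and $S^*\to S$ into monoidal transforms when $R^*$ and $S^*$ are regular; we do not obtain such factorizations. Some hypothesis on $\nu$ is unavoidable in Theorem \ref{TheoremC}, since the conclusion includes its local uniformization. Local uniformization has been deduced from the absence of defect, under other inductive hypotheses, in \cite{CM} and \cite{SS}. It is known for Abhyankar valuations of function fields \cite{KK}, \cite{Abh}.

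Our passage through the henselization follows the strategy of Datta \cite{D}. We carry it out with one element which separates $\omega$ from the other extensions of $\nu$, of the kind used in \cite{KNo}, and this is what gives control of the generators. The use of Perron's algorithm in Section \ref{SecMon} goes back to Zariski and follows \cite{KK}. From Theorem \ref{ThmKD} we use only Knaf's implication.

\section{Preliminaries and Notation}\label{SecPrem}

From now on we abbreviate $V=V_\nu$, $W=V_\omega$, $k=k_\nu$ and $\ell=k_\omega$, and we write $e,f,\epsilon,d$ for the invariants of $\omega$ over $\nu$. The residue of $z\in W$ is $\overline z$. The maximal ideal of a local ring $R$ is $m_R$, and $\QF(B)$ is the quotient field of a domain $B$. The subgroup of $L^\times$ generated by a set $X$ is $\langle X\rangle$.

We use three standard facts.

\smallskip
(F1) \cite[Chapter VI, \S10.3, Theorem 1]{NB}. Suppose that $t_i\in W$ have algebraically independent residues over $k$, and that $s_j\in L^\times$ have rationally independent values modulo $\Gamma_\nu$. Then the $t_i$ and $s_j$ are algebraically independent over $K$, and the value of a polynomial in them is the least value of its terms. The field $K(t,s)$ has residue field $k(\overline t)$ and value group $\Gamma_\nu\oplus\bigoplus_j\ZZ\omega(s_j)$.

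\smallskip
(F2) Zariski's Main Theorem \cite[Tag 00Q9]{St}. Let $B\subset C$ be domains with $C$ finitely generated over $B$, and let $C'$ be the integral closure of $B$ in $C$. If a prime $\mathfrak q$ of $C$ is isolated in its fiber over $B$, then $C_{\mathfrak q}=C'_{\mathfrak q\cap C'}$. In particular, $\QF(C)$ is algebraic over $\QF(B)$.

\smallskip
(F3) The dimension formula \cite[Theorems 15.6 and 17.9]{Mat}. If $R$ is a regular local ring, and $S$ is a local domain which dominates $R$ and is essentially of finite type over it, then
$$
\dim S+\trdeg_{R/m_R}S/m_S=\dim R+\trdeg_{\QF(R)}\QF(S).
$$

For the rest of this section let $L/K$ be finite, and let $\omega=\omega_1,\ldots,\omega_s$ be the extensions of $\nu$ to $L$. Their valuation rings are the localizations of the integral closure $D$ of $V$ in $L$ at its maximal ideals. Let $V^h\subset W^h$ be the valuation rings of $K^h\subset L^h$, whose valuations we again denote by $\nu$ and $\omega$. Henselization changes neither value groups nor residue fields. The ring $V^h$ is flat over $V$, its integral closure in $L^h$ is $W^h$, and
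\begin{equation}\label{eqsplit}
L\otimes_VV^h=L\otimes_KK^h=L^h\times L_2^h\times\cdots\times L_s^h,
\end{equation}
where $L_i^h$ is the henselization of $L$ at $\omega_i$ (see \cite[\S17]{End} and \cite[Section 3]{D}).

Call $\theta\in D$ a {\it separating element} if $\omega(\theta)=0$ and $\omega_i(\theta)>0$ for $i\ge2$. Separating elements exist by the Chinese remainder theorem.

\begin{Lemma}\label{LemmaDescent}
Let $B$ be a $V$-subalgebra of $W$ which contains a separating element $\theta$. If $B$ generates $W^h$ as a $V^h$-algebra, then $W=B_\omega$.
\end{Lemma}

\begin{proof}
Let $P$ be the characteristic polynomial over $K^h$ of multiplication by $\theta$ on $L_2^h\times\cdots\times L_s^h$, with $P=1$ if $s=1$. All roots of $P$ have positive value. So $P\in V^h[X]$, and $P$ is congruent to a power of $X$ modulo the maximal ideal of $V^h$.

By flatness, $B\otimes_VV^h$ is a subring of (\ref{eqsplit}). The first component of its element $\gamma=P(\theta\otimes1)$ is a unit of $W^h$, and the other components of $\gamma$ are zero.

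Let $w\in W$. By hypothesis, some $w'\in B\otimes_VV^h$ has first component $w$. Hence $\gamma\cdot(w\otimes1)=\gamma w'\in B\otimes_VV^h$. Let $J$ be the kernel of the map $B\to L/B$, $b\mapsto bw$. By flatness, $\gamma\in J\otimes_VV^h$. Taking first components gives $JW^h=W^h$. Thus $J$ contains an element of value zero, and $w\in B_\omega$.
\end{proof}

\section{Generation by monomials}\label{SecGen}

For a monomial group $G$, put $G^+=G\cap W$ and $G^0=G\cap W^\times$. The elements of $V[G^+]$ are the finite sums of elements of $G^+$. The group $G^0/V^\times$ embeds in $G/K^\times$, so it is finitely generated. We say that $G$ {\it generates} $W$ if $W=V[G^+]_\omega$. In that case $L=K(G)$, and every larger monomial group also generates $W$.

\begin{Proposition}\label{PropSuff}
If $\omega$ is defectless over $\nu$, then some monomial group generates $W$.
\end{Proposition}

\begin{proof}
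First let $L/K$ be finite. Choose $b_1,\ldots,b_f\in W$ whose residues form a basis of $\ell$ over $k$, and $\eta_1,\ldots,\eta_e\in L^\times$ whose values represent the cosets of $\Gamma_\nu$ in $\Gamma_\omega$. As in the proof of the fundamental inequality, the value of a $K^h$-linear combination of the $b_j\eta_a$ is the least value of its terms. Since $d=1$, the $b_j\eta_a$ form a basis of $L^h$ over $K^h$.

Let $G$ be generated by $K^\times$, the $b_j$, the $\eta_a$ and a separating element. Each element of $W^h$ is a sum of terms $cb_j\eta_a$ of nonnegative value, and each nonzero $c\in K^h$ is an element of $K^\times$ times a unit of $V^h$. Hence $W^h=V^h[G^+]$, and Lemma \ref{LemmaDescent} gives $W=V[G^+]_\omega$.

In general, let $T$ be a standard set and $K'=K(T)$, with valuation ring $V'$. By the finite case, there is a finitely generated group $H\subset L^\times$ such that $W=V'[K'^\times H\cap W]_\omega$. Put $G=K^\times\langle T\rangle H$. Dividing a polynomial in $T$ by a term of least value, we see from (F1) that each element of $K'^\times$ is an element of $K^\times\langle T\rangle$ times a unit of $V[G^+]_\omega$. So each element of $K'^\times H\cap W$ is an element of $G^+$ times such a unit. These elements include all nonzero elements of $V'$. Thus $G$ generates $W$.
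\end{proof}

The converse takes two steps.

\begin{Lemma}\label{LemmaAlg}
Suppose that a monomial group $G$ generates $W$, that $\Gamma_\omega/\Gamma_\nu$ is torsion and that $\ell/k$ is algebraic. Then $L/K$ is finite.
\end{Lemma}

\begin{proof}
Let $B=V[G^+]$ and $C=V[G^0]$. The $V$-algebra $C$ is finitely generated. Let $\mathfrak a$ be the ideal of $B$ generated by the elements of $G$ of positive value, so that $B=C+\mathfrak a$. Each $g\in G^+$ has a power of the form $cu$ with $c\in V$ and $u\in G^0$, and $c\in m_\nu$ if $\omega(g)>0$. Hence $B$ is integral over $C$, and $\mathfrak a\subset\sqrt{m_\nu B}$.

We claim that $\mathfrak q=m_\omega\cap C$ is minimal over $m_\nu C$. Let $\mathfrak p$ be a prime with $m_\nu C\subset\mathfrak p\subset\mathfrak q$, and let $\mathfrak P$ be a prime of $B$ lying over $\mathfrak p$. Then $\mathfrak P\supset\mathfrak a$, so $\mathfrak P=\mathfrak p+\mathfrak a\subset m_\omega$. Since $W=B_\omega$, the ideal $\mathfrak P$ is the contraction of a prime of $W$ containing $m_\nu$. The only such prime is $m_\omega$, because $\Gamma_\omega/\Gamma_\nu$ is torsion. Thus $\mathfrak p=\mathfrak q$.

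The prime $\mathfrak q$ is also maximal, as $C/\mathfrak q$ is algebraic over $k$. So it is isolated in its fiber, and $\QF(C)$ is algebraic over $K$ by (F2). Therefore the finitely generated extension $L=\QF(B)$ of $K$ is algebraic.
\end{proof}

\begin{Lemma}\label{LemmaDef}
If $L/K$ is finite and a monomial group $G$ generates $W$, then $d=1$.
\end{Lemma}

\begin{proof}
Choose $b_j$ and $\eta_a$ as in the proof of Proposition \ref{PropSuff}, and enlarge $G$ so that it contains the $\eta_a$. Since $W^h$ is integral over $V^h[G^+]$, the latter ring is local and is dominated by $W^h$. Hence $W\subset V^h[G^+]$. The ring $V^h[G^0]$ is finitely generated and integral over $V^h$. So it is generated as a $V^h$-module by finitely many elements $v_1,\ldots,v_m\in G^0$.

Suppose that $d>1$. Then there is a nonzero $K^h$-linear form $\lambda:L^h\to K^h$ which vanishes on all $b_j\eta_a$. Put
$$
\beta=\min_{a,i}\{\nu(\lambda(\eta_av_i))-\omega(\eta_a)\}\in\Gamma_\omega\cup\{\infty\}.
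$$
We claim that
\begin{equation}\label{eqlambda}
\nu(\lambda(x))\ge\omega(x)+\beta\quad\text{for all }x\in L^\times .
\end{equation}
If $x\in G$, then $x=c\eta_au$ with $c\in K^\times$ and $u\in G^0$, and (\ref{eqlambda}) follows on writing $u$ as a $V^h$-linear combination of the $v_i$. A general $x\in L^\times$ has the form $gw$ with $g\in G$ and $w\in W^\times\subset V^h[G^+]$. It is therefore a $V^h$-linear combination of elements of $G$ of value at least $\omega(x)$. This proves the claim.

Since $L$ spans $L^h$ and $\lambda\ne0$, (\ref{eqlambda}) shows that $\beta\ne\infty$. Choose $a$ and $i$ attaining the minimum, and choose $c_j\in V$ with $\omega(v_i-\sum_jc_jb_j)>0$. The element $x=\eta_a(v_i-\sum_jc_jb_j)$ of $L$ satisfies $\lambda(x)=\lambda(\eta_av_i)\ne0$. Thus
$$
\nu(\lambda(x))=\omega(\eta_a)+\beta<\omega(x)+\beta,
$$
contradicting (\ref{eqlambda}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
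One direction is Proposition \ref{PropSuff}. Conversely, suppose that $G$ generates $W$. Then $L=K(G)$ is finitely generated over $K$. Let $T$ be a standard set. The group $K(T)^\times G$ is a monomial group for $L/K(T)$, and it generates $W$ over the valuation ring of $\nu_T$. By (F1) and Lemma \ref{LemmaAlg}, $L/K(T)$ is finite, so $\tau+\rho=\trdeg_KL$. By Lemma \ref{LemmaDef}, $d(\omega|\nu_T)=1$.
\end{proof}

\section{Monomial extensions}\label{SecMon}

We need the following consequence of Perron's algorithm.

\begin{Lemma}[{\cite[Theorem 2.2]{El}, \cite[Lemma 4.2]{KK}}]\label{LemmaPerron}
Let $N$ be a finitely generated totally ordered abelian group, and let $\alpha_1,\ldots,\alpha_m\in N_{\ge0}$. Then $N$ has a $\ZZ$-basis of positive elements in which every $\alpha_i$ has nonnegative coordinates.
\end{Lemma}

\begin{Lemma}\label{LemmaIndep}
Suppose that $\nu$ admits embedded local uniformization, and let $Y\subset V\setminus\{0\}$ be finite. Then there are a regular algebraic local ring $R$ of $K$, a regular system of parameters $x_1,\ldots,x_q$ of $R$ and $r\le q$ such that $\nu(x_1),\ldots,\nu(x_r)$ are rationally independent and every element of $Y$ is a unit of $R$ times a monomial in $x_1,\ldots,x_r$.
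\end{Lemma}

\begin{proof}
Choose a regular algebraic local ring $R_0$ of $K$, with residue field $k_0$, in which the elements of $Y$ are units times monomials in regular parameters $w_1,\ldots,w_p$. Apply Lemma \ref{LemmaPerron} to the $\nu(w_i)$ and the group $N$ which they generate. Lift the resulting basis of $N$ along the surjection $\ZZ^p\to N$, and complete it by a basis of the kernel.

This gives Laurent monomials $x_1,\ldots,x_r,u_1,\ldots,u_{p-r}$ in the $w_i$ with the following properties. The $\nu(x_j)$ are positive and rationally independent, and $\nu(u_j)=0$. Each $w_i$ is a nonconstant monomial in the $x_j$ times a Laurent monomial in the $u_j$.

Let $R=R_0[x,u]_\nu$ and $a=\trdeg_{k_0}R/m_R$. Since $m_{R_0}\subset(x_1,\ldots,x_r)R$, the ring $R/(x_1,\ldots,x_r)$ is a quotient of a local ring of the polynomial ring $k_0[X_1,\ldots,X_{p-r}]$. This local ring has residue field $R/m_R$, so it is regular of dimension $p-r-a$. Thus $m_R$ is generated by $x_1,\ldots,x_r$ and $p-r-a$ further elements. By (F3), $\dim R=p-a$. So $R$ is regular, and these generators are a regular system of parameters.
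\end{proof}

The next lemma will be our test for regularity in $L$.

\begin{Lemma}\label{LemmaReg}
Suppose that $\omega$ is defectless over $\nu$. Let $u_1,\ldots,u_p\in W$ satisfy $\ell=k(\overline u_1,\ldots,\overline u_p)$. Let $F_1,\ldots,F_l\in V[X_1,\ldots,X_p]$ be polynomials whose reductions generate the kernel $\mathfrak p$ of the map $k[X]\to\ell$, $X_i\mapsto\overline u_i$.

Let $R$ be a regular local ring with quotient field $K$ which is dominated by $\nu$ and contains the coefficients of the $F_i$. Let $y_1,\ldots,y_s\in m_\omega$, and put
$$
S=R[u,y]_\omega,\qquad I=m_RS+(y_1,\ldots,y_s)S.
$$
If $\QF(S)=L$ and $F_i(u)\in I$ for all $i$, then $m_S=I$ and $\dim S=\dim R+\rho$. If moreover $L/K$ is finite, then $[S/m_S:R/m_R]=f$.
\end{Lemma}

\begin{proof}
Let $k_0=R/m_R$, and let $\mathfrak p_0$ be the ideal of $k_0[X]$ generated by the reductions of the $F_i$. By faithful flatness, $\mathfrak p_0=\mathfrak p\cap k_0[X]$, so $\mathfrak p_0$ is the kernel of $k_0[X]\to\ell$. The nonzero ring $S/I$ is a quotient of $k_0[X]_{\mathfrak p_0}$, and $\mathfrak p_0$ maps to zero in it. Hence $S/I$ is the field $\QF(k_0[X]/\mathfrak p_0)$, and $I=m_S$.

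We have $(k_0[X]/\mathfrak p_0)\otimes_{k_0}k=k[X]/\mathfrak p$. So $S/m_S$ has transcendence degree $\tau$ over $k_0$, and has degree $f$ over $k_0$ if $\tau=0$. Finally, (F3) gives $\dim S=\dim R+\trdeg_KL-\tau=\dim R+\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremC}]
We first fix finitely many data, then choose $R$, and then construct $S$.

Enlarge $Z$ so that $S^*\subset A[Z]_\omega$. The group $\Gamma_\omega/\Gamma_\nu$ is finitely generated, by (F1) and the finiteness of $L/K(T)$ for a standard set $T$. So by Proposition \ref{PropSuff}, there is a monomial group $G$ generating $W$ with $Z\subset G$ and $\omega(G)=\Gamma_\omega$. Write
$$
G^0=V^\times U,\quad U=\langle u_1,\ldots,u_p\rangle,\qquad G=K^\times H,
$$
where $H$ is a finitely generated group containing $U$. Since $W=V[G^+]_\omega$, we have $\ell=k(\overline u_1,\ldots,\overline u_p)$. Choose $F_1,\ldots,F_l$ as in Lemma \ref{LemmaReg}. Each nonzero $F_i(u)$ lies in $m_\omega$, so it can be written as
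\begin{equation}\label{eqF}
F_i(u)=g_i\frac{P_i}{Q_i},
\end{equation}
where $g_i\in G$ has positive value, $P_i$ and $Q_i$ are finite sums of elements of $G^+$, and $\omega(Q_i)=0$. Let $\Sigma\subset G^+$ be the finite set consisting of $Z$, the $g_i$ and the summands of the $P_i$ and $Q_i$. The group
$$
H_1=\{h\in H\mid\omega(h)\in\Gamma_\nu\}
$$
is finitely generated, and it is contained in $K^\times G^0=K^\times U$.

Only finitely many elements $c\in K^\times$ are needed to write the members of $\Sigma$ as elements of $K^\times H$, and a set of generators of $H_1$ as elements of $K^\times U$. Apply Lemma \ref{LemmaIndep} to a set $Y$ which contains $c$ or $c^{-1}$ for each of these, the nonzero coefficients of the $F_i$, and nonzero elements which essentially generate $R^*$ over $A$. We obtain $R\supset R^*$, containing the coefficients of the $F_i$, with parameters $x_1,\ldots,x_q$. The group $M=R^\times\langle x_1,\ldots,x_r\rangle$ satisfies
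$$
\Sigma\subset MH,\qquad H_1\subset MU,\qquad M\cap V^\times=R^\times,
$$
the last because $\nu(x_1),\ldots,\nu(x_r)$ are rationally independent.

If an element of $MH$ has value in $\Gamma_\nu$, then its factor from $H$ lies in $H_1$, so the element lies in $MU$. Putting $N=\omega(MH)$, we conclude that
\begin{equation}\label{eqlattice}
MH\cap W^\times=R^\times U\qquad\text{and}\qquad N/\nu(M)\cong\Gamma_\omega/\Gamma_\nu .
\end{equation}
Thus $N$ is a finitely generated group of rank $r+\rho$. By Lemma \ref{LemmaPerron}, there are $y_1,\ldots,y_{r+\rho}\in MH$ whose values are a positive basis of $N$, in which the values of all elements of $\Sigma\cup\{x_1,\ldots,x_r\}$ have nonnegative coordinates. Define
$$
S=R[u_1,\ldots,u_p,y_1,\ldots,y_{r+\rho}]_\omega .
$$

We have $R^\times U\subset S^\times$. So by (\ref{eqlattice}), each element of $MH$ is a unit of $S$ times a Laurent monomial in the $y_j$, and the exponents are nonnegative for elements of $\Sigma\cup\{x_1,\ldots,x_r\}$. This gives 1) and 3). It also shows that $S\supset S^*$ and $\QF(S)=K(H)=L$.

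In (\ref{eqF}) we now have $P_i\in S$, $Q_i\in S^\times$ and $g_i\in(y)S$. Hence $F_i(u)\in(y)S$. Also $x_1,\ldots,x_r\in(y)S$. By Lemma \ref{LemmaReg}, $S$ has dimension $q+\rho$, and $m_S$ is generated by the $q+\rho$ elements $y_1,\ldots,y_{r+\rho},x_{r+1},\ldots,x_q$. Therefore $S$ is regular with these parameters.

The rows of $C$ are the coordinates in $N$ of the basis $\nu(x_1),\ldots,\nu(x_r)$ of $\nu(M)$. So 2) follows from (\ref{eqlattice}). Finally, 4) follows from 2) and Lemma \ref{LemmaReg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorD}]
We check that $\nu$ admits embedded local uniformization. Let $Y\subset V\setminus\{0\}$ be finite. The domain $A[Y]$ is quasi-excellent of dimension at most three. By \cite[Theorem 1.1]{CoP}, its spectrum has a proper birational regular model. Let $R_0$ be the local ring at the center of $\nu$ on this model.

The zero locus of $\prod_{c\in Y}c$ in the regular excellent scheme $\operatorname{Spec}R_0$ has dimension at most two. By embedded resolution of such subschemes \cite{CJS}, its preimage on some projective birational regular model is supported on a simple normal crossings divisor. The local ring at the center of $\nu$ on that model has the required property.
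\end{proof}

\section{Analysis when $\epsilon(\omega|\nu)=e(\omega|\nu)$}\label{SecEps}

In this section $\nu$ is nontrivial. Suppose that $\epsilon=e<\infty$. If $e=1$, then $m_\omega=m_\nu W$. If $e>1$, then the elements counted by $\epsilon$ form a finite initial segment of $(\Gamma_\omega)_{\ge0}$. They are therefore $0,\alpha,\ldots,(e-1)\alpha$, where $\alpha$ is the least positive element of $\Gamma_\omega$, and $e\alpha$ is the least positive element of $\Gamma_\nu$. Thus for $e>1$ we have
\begin{equation}\label{eqpi}
m_\omega=yW,\qquad m_\nu=\pi V,\qquad \pi=\gamma y^e\quad\text{with }\gamma\in W^\times
\end{equation}
(compare \cite[Proposition 3.7]{CN}). In both cases $W/m_\nu W$ is a local ring of length $e$ with principal maximal ideal.

We begin by counting generators of the closed fiber. The argument extends the classical ones for fields \cite{BM} and for discrete valuation rings \cite[Chapter III, \S6]{Se}. See also \cite{dS} for complete discrete valuation rings with imperfect residue fields.

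\begin{Lemma}\label{LemmaArt}
Let $E$ be a finite dimensional local $k$-algebra with residue field $\ell$, and let $m=\max\{1,\dim_\ell\Omega_{E/k}\otimes_E\ell\}$. Then $E=k[z_1,\ldots,z_m]$ for some $z_i\in E$, with $z_1$ a unit.
\end{Lemma}

\begin{proof}
Choose $z_1,\ldots,z_m$ whose differentials span $\Omega_{E/k}\otimes\ell$. Let $k(\xi)$ be the separable closure of $k$ in $\ell$. By Hensel's lemma we may regard $k(\xi)$ as a subfield of $E$. Adding an element of $k(\xi)$ to $z_1$ does not change $dz_1$.

We use this freedom to make $\ell$ purely inseparable over $k(\overline z_1)$. If $\ell=k(\xi)$, arrange that $\overline z_1=\xi$. Otherwise $k$ is imperfect, hence infinite. The $k$-embeddings of $\ell$ into an algebraic closure take distinct values at $\xi$. So they take distinct values at $\overline z_1+c\xi$ for all but finitely many $c\in k$, and we replace $z_1$ by $z_1+c\xi$ for such a $c$. Finally, if $z_1$ is not a unit, we add $1$ to it.

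The ring $E'=k[z_1,\ldots,z_m]$ is local. Let $\ell'$ be its residue field. By Nakayama's lemma, $\Omega_{E/E'}=0$. So $E/m_{E'}E$ is a finite local unramified $\ell'$-algebra, that is, a separable field extension of $\ell'$. This field is $\ell$, which is also purely inseparable over $\ell'$. Hence $E/m_{E'}E=\ell'$, and $E=E'$ by Nakayama's lemma.
\end{proof}

\begin{Proposition}\label{PropCount}
Suppose that $L/K$ is finite, $d=1$ and $\epsilon=e$. Then $W=V[z_1,\ldots,z_m]_\omega$ for some $z_i$, where $m=\max\{1,\dim_\ell\Omega_{W/V}\otimes_W\ell\}$.
\end{Proposition}

\begin{proof}
Let $E=W/m_\nu W$. Then $\Omega_{E/k}\otimes\ell=\Omega_{W/V}\otimes\ell$. Also $E=W^h/m_\nu W^h$, since $E$ is a subring of this ring with the same length and residue field. Choose $m$ generators of $E$ as in Lemma \ref{LemmaArt}.

The ideal $J=m_\nu W\cap D$ has the maximal ideal $m_\omega\cap D$ as its radical. So $D/J=E$, and $J$ is comaximal with the other maximal ideals of $D$. By the Chinese remainder theorem, we can lift the generators to $z_1,\ldots,z_m\in D$ in such a way that $z_1$ is a separating element.

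By Theorem \ref{ThmEnd}, applied to $L^h/K^h$, the ring $W^h$ is a finite $V^h$-module. Nakayama's lemma gives $W^h=V^h[z_1,\ldots,z_m]$, and Lemma \ref{LemmaDescent} completes the proof.
\end{proof}

As a consequence, the normal form of \cite[Proposition 6.2]{Cut} holds in every characteristic, and over every sufficiently large regular local ring. No embedded uniformization is needed here.

\begin{Proposition}\label{PropGoodForm}
Suppose that $L/K$ is finite and that $W=V[z_1,\ldots,z_m]_\omega$. There is a finite set $Y\subset V$ with the following property. Let $R\supset Y$ be a regular local ring with quotient field $K$ which is dominated by $\nu$. Then $S=R[z_1,\ldots,z_m]_\omega$ is regular, and $R$ and $S$ have regular systems of parameters $x_1,\ldots,x_q$ and $y_1,\ldots,y_q$ such that
$$
x_1=\gamma y_1^e\ \text{ with }\gamma\in S^\times,\qquad x_i=y_i\ \text{ for }i\ge2.
$$
\end{Proposition}

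\begin{proof}
By Knaf's implication, $d=1$ and $\epsilon=e$. We have $\QF(S)=K(z)=L$. Any given element of $W$ lies in $S$ once $R$ contains a suitable finite subset of $V$. Choose polynomials $F_i$ as in Lemma \ref{LemmaReg} for $u=z$, and put their coefficients in $Y$.

If $e=1$, write $F_i(z)=cw_i$ with $c\in m_\nu$ and $w_i\in W$. Enlarge $Y$ so that $c\in R$ and all $w_i\in S$. Lemma \ref{LemmaReg} gives $m_S=m_RS$ and $\dim S=\dim R$, as required.

If $e>1$, use (\ref{eqpi}) and write $F_i(z)=yw_i$ with $w_i\in W$. Enlarge $Y$ so that $\pi\in R$ and $y,\gamma,w_i\in S$. Since $\pi$ has the least positive value in $\Gamma_\nu$, it is not in $m_R^2$. So it belongs to a regular system of parameters $\pi,x_2,\ldots,x_q$ of $R$. Lemma \ref{LemmaReg} gives $m_S=(y,x_2,\ldots,x_q)$ and $\dim S=q$.
\end{proof}

It remains to show that essential finite generation allows transcendence only in the residue field.

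\begin{Proposition}\label{PropRes}
If $W$ is essentially finitely generated over $V$, then $L/K$ is finitely generated and $\trdeg_k\ell=\trdeg_KL$.
\end{Proposition}

\begin{proof}
The first assertion is clear. Adjoin to $K$ lifts of a transcendence basis of $\ell/k$. By (F1), we are reduced to the case where $\ell/k$ is algebraic, and we must show that $L/K$ is algebraic. Write $W=C_{\mathfrak q}$, where $C\subset W$ is a finitely generated $V$-algebra and $\mathfrak q=m_\omega\cap C$. The ring $C/\mathfrak q$ is algebraic over $k$, so $\mathfrak q$ is maximal. If $m_\omega=\sqrt{m_\nu W}$, then $\mathfrak q$ is isolated in its fiber over $V$, and (F2) gives the result.

Suppose that $m_\omega\ne\sqrt{m_\nu W}$. The ring $W/m_\nu W$ is Noetherian, and the ideals of $W$ form a chain. So $m_\omega=yW$ for some $y$, and no power of $y$ lies in $m_\nu W$. Thus $0<j\omega(y)<(\Gamma_\nu)_{>0}$ for all $j\ge1$, and $y$ is transcendental over $K$ by (F1). We may assume that $y\in C$.

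The polynomial ring $B=V[y]$ is a normal domain. The prime $\mathfrak q\cap B=m_\nu B+yB$ generates $m_\omega$, so $\mathfrak q$ is isolated in its fiber over $B$. By (F2), $W$ is a localization of a domain which is integral over $B$. By the going down theorem, the primes $m_\nu B$ and $yB$ are both contractions of primes of $W$, so they are comparable. But $y\notin m_\nu B$, and $m_\nu B\not\subset yB$ because $m_\nu\ne0$. This contradiction completes the proof.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Suppose that $W$ is essentially finitely generated over $V$. By Proposition \ref{PropRes}, $L/K$ is finitely generated, $\tau=\trdeg_KL$ and $\rho=0$. Let $T$ be a standard set. Then $L/K(T)$ is finite, $\nu_T$ has value group $\Gamma_\nu$, and $W$ is essentially finitely generated over the valuation ring of $\nu_T$. Knaf's implication in Theorem \ref{ThmKD} gives $d=1$ and $\epsilon=e$.

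Conversely, suppose that the conditions of 1) hold. Then $\ell/k$ is finitely generated, of transcendence degree $n$. Choose elements of $\ell$ whose differentials form a basis of $\Omega_{\ell/k}$. The field $\ell$ has no nonzero differentials over the extension of $k$ which they generate, so it is algebraic over that extension. Hence they include a transcendence basis $\overline t_1,\ldots,\overline t_n$ of $\ell/k$. Lift it to a standard set $T=\{t_1,\ldots,t_n\}\subset W$.

By (F1), the valuation ring of $\nu_T$ is $V'=V[t_1,\ldots,t_n]_\omega$. The $dt_i$ are linearly independent in $\Omega_{W/V}\otimes\ell$, since their images in $\Omega_{\ell/k}$ are. The exact sequence
$$
\Omega_{V'/V}\otimes_{V'}\ell\to\Omega_{W/V}\otimes_W\ell\to\Omega_{W/V'}\otimes_W\ell\to0
$$
therefore shows that $\Omega_{W/V'}\otimes\ell$ has dimension $\delta-n$. Proposition \ref{PropCount} applies to the finite extension $L/K(T)$, and shows that $W$ is essentially generated over $V'$ by $\max\{1,\delta-n\}$ elements. Together with the $t_i$, these give $\max\{n+1,\delta\}$ generators over $V$. This proves 1), and the upper bound in 2) when $\omega$ is not a Gauss extension. For a Gauss extension, $n$ generators suffice by (F1).

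For the lower bound, suppose that $W=V[z_1,\ldots,z_m]_\omega$. The $dz_i$ generate $\Omega_{W/V}$, so $m\ge\delta$. We also have $L=K(z)$ and $\ell=k(\overline z)$, so $m\ge n$. If $m=n$, then the $\overline z_i$ are algebraically independent over $k$, and $\omega$ is a Gauss extension. This proves 2).

Finally, consider the conormal sequence
$$
m_\omega/(m_\omega^2+m_\nu W)\to\Omega_{W/V}\otimes_W\ell\to\Omega_{\ell/k}\to0.
$$
Its first term is zero if $e=1$, and has dimension one if $e>1$, by (\ref{eqpi}). If $\ell/k$ is separable, then $\dim_\ell\Omega_{\ell/k}=n$. This proves 3).
\end{proof}

\end{document}
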